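\documentclass[a4paper,10pt]{article}
\usepackage{amsfonts,amsthm,amsmath}
\usepackage{geometry}
\usepackage{tikz}

\def\tAn{\tilde{A}_n}
\def\Hom{\mathrm{Hom}}
\def\End{\mathrm{End}}
\def\per{\mathrm{per}\,}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\title{A short proof of the derived equivalence classification\\
of cluster tilted algebras of type $\tilde{A}_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bastian classified the cluster tilted algebras of type $\tAn$ up to derived equivalence by
four parameters of their quivers. We give a short and elementary proof of her theorem.
All the derived equivalences come from one three-term complex, and the parameters are
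recovered from the Euler form and the Serre functor. We need neither the theorem of
Avella-Alaminos and Gei\ss\ nor any classification of indecomposable objects.
\end{abstract}


\section{Introduction}

Cluster tilted algebras were introduced by Buan, Marsh and Reiten \cite{BMR}. The quivers
of the cluster tilted algebras of a fixed type are related by mutation, but a mutation may
change the derived category. This leads to the problem of sorting these algebras into
derived equivalence classes. It was solved by Buan and Vatne in type $A_n$ \cite{BV} and by
Bastian in type $\tAn$ \cite{Bastian}.

In type $\tAn$ the answer is phrased as follows. The quiver has a non-oriented cycle as a
full subquiver. An arrow of this cycle may lie on an oriented $3$-cycle, with a quiver of
mutation type $A$ attached at the third vertex. (If the cycle is a double arrow, each third
vertex is assigned to just one of the two arrows.) We call an arrow of the cycle, together
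with everything attached to it, a {\em branch}. Then $r_2$ is the number of oriented
$3$-cycles in the branches of the anti-clockwise arrows, and $r_1$ is the number of remaining
arrows in these branches. The clockwise arrows give $s_2$ and $s_1$.

\begin{thm}[Bastian \cite{Bastian}] \label{main}
Let $A$ and $B$ be cluster tilted algebras of type $\tAn$ over an algebraically closed field
$K$. They are derived equivalent if and only if their quivers give the same unordered pair
$\{(r_1,r_2),(s_1,s_2)\}$.
\end{thm}

The original proof mutates the quiver to a normal form in five steps, and determines the
endomorphism algebras of tilting complexes by means of Cartan matrices, generators and
relations. The normal forms are then separated by the invariant of Avella-Alaminos and
Gei\ss\ \cite{AG}, whose invariance rests on the Auslander-Reiten theory of the repetitive
algebra. Bobi\'nski and Buan \cite{BB} use the same invariant to treat a larger class of
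algebras. The theorem can also be deduced from the derived classification of all gentle
algebras \cite{APS}, \cite{Opper} (see also \cite{LP}), which depends on a geometric model
for the whole derived category \cite{OPS}.

\smallskip

We work with triangulations of an annulus. Apart from elementary facts about triangulations,
we quote only the description of the algebras in Theorem~\ref{ABCP}, Rickard's theorem, and
Serre duality for perfect complexes.

For the `if' part we keep Bastian's plan of mutating to a normal form, which here amounts to
rebracketing and reordering a word. The flips that give derived equivalences were determined
by Ladkani \cite[Proposition 2.2]{Ladkani2}, by applying his criterion for $2$-Calabi-Yau
categories \cite{Ladkani1} to all possible neighbourhoods of a vertex. Instead, we put both
diagonals of the flip into one algebra. An argument in the style of Hu and Xi \cite{HX} then
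gives the tilting complex and its endomorphism algebra at once.

For the `only if' part we attach a uniserial module to each endpoint of an arc. These modules
are periodic under the Serre functor, up to shift. They correspond to the permitted threads
of \cite{AG}, which were counted for triangulated surfaces by David-Roesler and Schiffler
\cite{DRS}. The difficult step in \cite{AG} is to recognise such objects intrinsically. Our
main observation is that this step can be left out. The Euler form is a sum of squares, and
this forces every periodic object on which it does not vanish to have the same ratio of shift
to period as one of our modules. These ratios, the number $n$ and one characteristic polynomial
determine the parameters. The sum of squares and the polynomial are due to Jim\'enez Gonz\'alez
and Mr\'oz \cite[Theorems A and C]{JM}, and we include short proofs of the versions we need.
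Ratios of this kind also govern the Serre dimensions computed by Chang, Elagin and Schroll
\cite{CES}.

\medskip

Section 2 fixes the terminology for triangulations, and Section 3 connects triangulations
with equal parameters by flips. Section 4 describes the algebras. Both implications of
Theorem~\ref{main} are proved in Section 5.


\section{Triangulations and flips}

We refer to \cite{FST} for the following notions. Consider an oriented annulus with boundary
components $R$ and $S$, each carrying a finite non-empty set of marked points. These points
divide the boundary into {\em segments}. An {\em arc} is a curve between marked points, taken up
to isotopy, which does not cross itself and is not isotopic to a point or a segment.
A {\em triangulation} $\Delta$ is a maximal set of non-crossing arcs. It cuts the annulus into
triangles, each with three distinct sides. A triangle is {\em internal} if none of its sides is
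a segment, and an {\em ear} if two of them are.

\begin{dfn} \label{parameters}
For $i=1,2$ let $r_i$ be the number of triangles of $\Delta$ of which exactly $i$ sides are
segments of $R$. Define $s_i$ in the same way for $S$. We call $r_1,r_2,s_1,s_2$ the
{\em parameters} of $\Delta$.
\end{dfn}

Thus $R$ has $r_1+2r_2$ marked points and $S$ has $s_1+2s_2$.

Each arc $x\in\Delta$ is a diagonal of a quadrilateral, some of whose vertices or sides may
coincide in the annulus. The {\em flip} at $x$ replaces $x$ by the other diagonal.

\begin{dfn}
A flip is {\em good} if
\begin{itemize}
\item[a)] two opposite sides of its quadrilateral are arcs, or
\item[b)] exactly one side of its quadrilateral is an arc.
\end{itemize}
\end{dfn}


\section{Triangulations with the same parameters} \label{section_pieces}

An arc is {\em bridging} if it joins $R$ to $S$. Every other arc cuts off a polygon. Since the
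annulus is connected, a triangulation contains bridging arcs, and they cut the annulus into a
cyclic sequence of {\em pieces}. A triangle with one bridging side has exactly two. Hence a
piece consists of one triangle with two bridging sides and, if the third side is an arc, the
triangulated polygon behind that side. We call the third side the {\em base}. Since both $R$
and $S$ have segments, there are pieces based at $R$ and pieces based at $S$.

We encode segments and non-bridging arcs by bracketed words, read in a fixed direction around
the annulus. A segment of $R$ has code $\rho$ and a segment of $S$ has code $\sigma$. An arc
has code $(uv)$ if the other two sides of the triangle behind it have codes $u$ and $v$.
The cyclic sequence of the codes of the bases determines $\Delta$ up to an orientation
preserving homeomorphism. In this sequence $\rho$ occurs $r_1+2r_2$ times and $(\rho\rho)$
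occurs $r_2$ times, and similarly for $\sigma$.

\begin{lem} \label{connected}
Two triangulations with the same parameters are related by a sequence of good flips and an
orientation preserving homeomorphism.
\end{lem}

\begin{proof}
We use three moves, in which commas separate consecutive pieces.
\begin{itemize}
\item[1)] $(uv)\leftrightarrow u,v$, where $u$ and $v$ belong to the same boundary component and
are not both single letters. This is the flip at the base $(uv)$. At least three sides of its
quadrilateral are arcs.
\item[2)] $u,v\leftrightarrow v,u$, where $u$ and $v$ belong to different components. This is
the flip at the bridging arc between them. Its quadrilateral has two opposite bridging sides.
\item[3)] $((\rho\rho)\rho)\leftrightarrow(\rho(\rho\rho))$, and the same for $\sigma$. This is
a flip in a quadrilateral with exactly one arc among its sides.
\end{itemize}
All three are good flips, and they preserve the parameters. By 1) we can split pieces until
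only the codes $\rho$, $(\rho\rho)$, $\sigma$ and $(\sigma\sigma)$ are left. Their
multiplicities are then $r_1$, $r_2$, $s_1$ and $s_2$. Any two different neighbours can now be
interchanged, either by 2), or by
$$(\rho\rho),\rho\ \leftrightarrow\ ((\rho\rho)\rho)\ \leftrightarrow\ (\rho(\rho\rho))\
\leftrightarrow\ \rho,(\rho\rho)$$
or its analogue for $\sigma$. So we can arrange these pieces in any order.
\end{proof}


\section{Cluster tilted algebras of type $\tAn$}

Let $\Gamma$ be a triangulation, or the union of two triangulations which differ by a flip.
Every arc has two {\em ends}, which are distinct even if they lie at the same marked point.
We write $\bar h$ for the end opposite to $h$. The ends at each marked point are linearly
ordered clockwise, and we write $h<k$ only for ends at the same point.

\begin{dfn}
The $K$-algebra $A_\Gamma$ has a basis consisting of orthogonal idempotents $e_x$ for
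$x\in\Gamma$, and {\em angles} $E_{kh}$ for all pairs of ends $h<k$. If $h$ is an end of $x$
and $k$ is an end of $y$, then $E_{kh}=e_yE_{kh}e_x$, and we say that this angle goes from $x$ to
$y$. Angles multiply like matrix units: $E_{lk}E_{kh}=E_{lh}$, and all other products of two
angles are zero.
\end{dfn}

For a triangulation $\Delta$, the arrows in the quiver of $A_\Delta$ are the angles between
consecutive ends, that is, the corners of triangles which lie between two arcs. The product of
two composable arrows vanishes precisely if they lie in the same internal triangle. So
$A_\Delta$ is the algebra attached to $\Delta$ in \cite{ABCP}, with the non-zero paths as its
basis. This way of writing a gentle algebra corresponds to the marked ribbon graphs of
\cite{OPS}.

\begin{thm}[Assem, Br\"ustle, Charbonneau-Jodoin and Plamondon
{\cite[Theorems 1.1 and 2.7]{ABCP}}] \label{ABCP}
Every cluster tilted algebra of type $\tAn$ is isomorphic to $A_\Delta$ for a triangulation
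$\Delta$ of an annulus. The algebras $A_\Delta$ are Gorenstein.
\end{thm}

\begin{lem} \label{dictionary}
Up to interchanging $R$ and $S$, the parameters of $\Delta$ are the parameters of the quiver of
$A_\Delta$ given in the introduction. This quiver has $n+1=r_1+2r_2+s_1+2s_2$ vertices.
\end{lem}

\begin{proof}
The full subquiver on the bridging arcs is a cycle with one arrow for each piece. Clockwise
rotations about points of $R$ and of $S$ run in opposite directions around the annulus. So the
cycle is non-oriented, and we may assume that its anti-clockwise arrows come from the pieces
based at $R$. The other triangles are attached in a tree-like way, so no other full subquiver
is a non-oriented cycle. The branch of an arrow consists of the arrows in its piece.

A triangle with $0$, $1$ or $2$ segments among its sides contributes an oriented $3$-cycle,
a single arrow or nothing, respectively. This proves the claim for $r_1$ and $s_1$. A piece with
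$m$ segments is an $(m+2)$-gon, so it has $m$ triangles. Hence it has as many internal triangles
as ears, which proves the claim for $r_2$ and $s_2$. Finally, this piece accounts for $m$
arcs, namely its $m-1$ diagonals and one of its bridging sides.
\end{proof}

We use finite dimensional right modules and write $D=\Hom_K(-,K)$. For $A=A_\Delta$ the
indecomposable projective and injective modules are $P_x=e_xA$ and $I_x=D(Ae_x)$, and
$\Hom_A(P_x,P_y)=e_yAe_x$.


\section{Derived equivalence classification of cluster tilted algebras of type $\tAn$}

Let $\per A\subseteq D^b(A)$ be the category of perfect complexes. As usual, functors are
$K$-linear. An object $T\in\per A$ is a {\em tilting complex} if $\Hom(T,T[j])=0$ for $j\neq0$
and the summands of $T$ generate $\per A$ as a triangulated category.

\begin{thm}[Rickard \cite{Rickard}] \label{Rickard}
If $T$ is a tilting complex over $A$, then $A$ and $\End(T)$ are derived equivalent.
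Every derived equivalence restricts to an equivalence between the categories of perfect complexes.
\end{thm}

\begin{lem} \label{flip}
If $\Delta$ and $\Delta'$ differ by a good flip, then $A_\Delta$ and $A_{\Delta'}$ are derived
equivalent.
\end{lem}

\begin{proof}
Let $x\in\Delta$ and $y\in\Delta'$ be the two diagonals, and put $\Gamma=\Delta\cup\Delta'$.
In case a) let $a_1,a_2$ be opposite sides which are arcs; they may be the same arc. In case b)
let $a_1$ be the only side which is an arc, and let the index $i$ take only the value $1$.
After interchanging $\Delta$ and $\Delta'$ if necessary, we have angles between consecutive ends
$$\alpha_i=E_{k_ih_i}:x\to a_i,\qquad \beta_i=E_{l_i\bar k_i}:a_i\to y,$$
as in the following picture.
\begin{center}
\begin{tikzpicture}[scale=0.95]
\draw (0,-2)--(2,0)--(0,2)--(-2,0)--cycle;
\draw (0,-2)--(0,2);
\draw[dashed] (-2,0)--(2,0);
\node at (0.2,0.8) {$x$};
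\node at (-0.8,-0.22) {$y$};
\node at (1.25,-1.2) {$a_1$};
\node at (-1.25,1.2) {$a_2$};
\draw[->] (0,-1.35) arc (90:45:0.65);
\draw[->] (1.54,-0.46) arc (225:180:0.65);
\draw[->] (0,1.35) arc (270:225:0.65);
\draw[->] (-1.54,0.46) arc (45:0:0.65);
\node at (0.36,-1.15) {\small $\alpha_1$};
\node at (1.12,-0.36) {\small $\beta_1$};
\node at (-0.36,1.15) {\small $\alpha_2$};
\node at (-1.12,0.36) {\small $\beta_2$};
\end{tikzpicture}
\end{center}
In case a) the $h_i$ and $l_i$ are all the ends of $x$ and $y$. In case b) each of the two
remaining ends is alone at its marked point, so it occurs in no angle.

\smallskip

{\em Step 1: an algebra containing both diagonals.}
In $A_\Gamma$ we have $\beta_i\alpha_i=0$. In case b) put $\Lambda=A_\Gamma$ and $\delta=0$.
In case a) put $\Lambda=A_\Gamma\oplus K\delta$, where $\delta=e_y\delta e_x$ has product zero
with every angle on either side, and change two products to
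$$\beta_1\alpha_1=\delta,\qquad \beta_2\alpha_2=-\delta .$$
Since $\alpha_i$ and $\beta_i$ are not products of angles, a product of three angles keeps its
old value in either bracketing. So $\Lambda$ is associative.

We write $z$ for the projective module $e_z\Lambda$, so that $\Hom(z,z')=e_{z'}\Lambda e_z$.
Let $N$ be the direct sum of all $z\neq x,y$. Then $\End(N\oplus x)=A_\Delta$ and
$\End(N\oplus y)=A_{\Delta'}$, and we have a complex
$$W=\Bigl(x\xrightarrow{\ \alpha=(\alpha_i)\ }\bigoplus_i a_i
\xrightarrow{\ \beta=(\beta_i)\ }y\Bigr)$$
in degrees $-2,-1,0$.

\smallskip

{\em Step 2: exactness.}
Let $z\neq y$ be an arc. Sorting basis elements, we see that $\Hom(z,W)$ is the direct sum of
the following complexes, where $g$ runs through the ends of $z$:
$$\begin{array}{cccccl}
KE_{h_ig}&\to&KE_{k_ig}&\to&0&\quad\text{for each $i$ and each $g<h_i$},\\[2pt]
0&\to&KE_{\bar k_ig}&\to&KE_{l_ig}&\quad\text{for each $i$ and each $g\leq\bar k_i$},\\[2pt]
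Ke_x&\to&\bigoplus_iK\alpha_i&\to&K\delta&\quad\text{if $z=x$}.
\end{array}$$
In the first two rows the middle term lies in the $i$-th summand $\Hom(z,a_i)$, and
$E_{\bar k_i\bar k_i}$ stands for $e_{a_i}$. Each row is a short exact sequence, so $\Hom(z,W)$
is acyclic. Reversing the order of the ends replaces $\Lambda$ by its opposite algebra and
interchanges $x,\alpha_i$ with $y,\beta_i$. Hence $\Hom(W,z)$ is acyclic for every arc $z\neq x$.

\smallskip

{\em Step 3: the tilting complex} (compare \cite[Lemma 3.4]{HX}).
We work in the homotopy category of projective $\Lambda$-modules. Let
$T=N\oplus(x\xrightarrow{\alpha}\bigoplus_ia_i)$, with $x$ in degree $-1$, and let
$T'=N\oplus y$. The morphism $\varphi=1_N\oplus\beta:T\to T'$ has cone isomorphic to $W$.
Since $T$ does not involve $y$ and $T'$ does not involve $x$, Step 2 gives
$\Hom(T,W[j])=0=\Hom(W,T'[j])$ for all $j$. So composition with $\varphi$ gives bijections
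$$\Hom(T,T[j])\xrightarrow{\ \sim\ }\Hom(T,T'[j])\xleftarrow{\ \sim\ }\Hom(T',T'[j]).$$
For $j\neq0$ the space on the right is zero. For $j=0$ we get a bijection $f\mapsto f'$
characterised by $\varphi f=f'\varphi$. It is therefore an isomorphism of algebras
$\End(T)\cong\End(T')=A_{\Delta'}$.

The functor $\Hom(N\oplus x,-)$ is fully faithful on direct sums of the modules $z\neq y$, and
turns $T$ into a complex of projective $A_\Delta$-modules. As the $a_i$ are summands of $N$, the
summands of $T$ generate $P_x$ and hence $\per A_\Delta$. Now apply Theorem~\ref{Rickard}.
\end{proof}

Lemmas \ref{connected} and \ref{flip} will give one implication of Theorem~\ref{main}. For the
other, fix $A=A_\Delta$. Since $A$ is Gorenstein, the derived Nakayama functor $\nu$, which sends
$P_x$ to $I_x$, is an autoequivalence of $\per A$. It is the Serre functor, that is,
$D\Hom(Y,Z)\cong\Hom(Z,\nu Y)$ naturally (see \cite{Happel}). By Yoneda's lemma, derived
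equivalences commute with $\tau=\nu[-1]$ up to isomorphism. They also preserve the Euler form
$$\chi(Y,Z)=\sum_j(-1)^j\dim\Hom(Y,Z[j])$$
on the space $G=K_0(\per A)\otimes\Q$, which has the classes of the $P_x$ as a basis.

Call a marked point {\em active} if an arc ends there. The other marked points are the tips of
the ears. So the numbers of active points on $R$ and on $S$ are
$$r=r_1+r_2\geq1\qquad\text{and}\qquad s=s_1+s_2\geq1.$$
For an active point $p$ let $M_p$ be the $A$-module whose basis is the set of ends at $p$. The
idempotent $e_x$ projects onto the ends of $x$, and $E_{kh}$ sends $k$ to $h$ and all other ends
to zero. Leave $p$ along the segment which follows the last end at $p$, and let $p^+$ be the
next active point on the boundary. Put $\varepsilon_p=1$ if this segment is a side of an ear,
and $\varepsilon_p=0$ otherwise.

\begin{lem} \label{rotation}
The module $M_p$ is perfect, and $\tau M_p\cong M_{p^+}[-\varepsilon_p]$. If $\varepsilon_p=1$,
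then $M_p$ is projective. In particular,
$$\tau^rM_p\cong M_p[-r_2]\ \text{ for }p\in R,\qquad
\tau^sM_p\cong M_p[-s_2]\ \text{ for }p\in S.$$
\end{lem}

\begin{proof}
Let $l$ be the last end at $p$, and let $y$ be its arc. Let $f$ be the first end at $p^+$, and
let $x$ be its arc. There are surjections
$$P_y\to M_p,\ \ e_y\mapsto l\qquad\text{and}\qquad Ae_x\to DM_{p^+},\ \ e_x\mapsto f^*,$$
where $f^*$ belongs to the dual basis. Their kernels are spanned by the angles $E_{\bar lg}$ and
by the angles $E_{g\bar f}$, respectively. Consider the triangle which follows $l$ at $p$.

If it is an ear, then $x=y$ and $f=\bar l$. So $\bar l$ is a first end and $\bar f$ is a last
end, and both kernels vanish. Thus $M_p\cong P_y$ and $\nu M_p\cong I_y\cong M_{p^+}$.

Otherwise its sides are $y$, $x$ and the segment from $p$ to $p^+$, and its third corner is the
arrow $\gamma=E_{\bar l\bar f}:x\to y$. Since $f$ is a first end, $P_x$ has the basis consisting
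of $e_x$ and the $E_{\bar fg}$. So left multiplication by $\gamma$ maps $P_x$ isomorphically
onto the first kernel. Since $l$ is a last end, right multiplication by $\gamma$ likewise maps
$Ae_y$ isomorphically onto the second kernel. We obtain exact sequences
$$0\to P_x\xrightarrow{\ \gamma\ }P_y\to M_p\to0,\qquad
0\to M_{p^+}\to I_x\xrightarrow{\ \nu\gamma\ }I_y\to0.$$
Hence $M_p$ is perfect and $\nu M_p\cong M_{p^+}[1]$.

The last assertion follows by going once around $R$ or $S$.
\end{proof}

Let $V$ be the rational vector space with the active points as an orthonormal basis, and define
$$\partial:G\to V,\qquad \partial Y=\sum_p\chi(Y,M_p)\,p.$$
If the arc $x$ has endpoints $p$ and $q$, possibly equal, then $\partial P_x=p+q$.

\begin{lem}[cf. {\cite[Theorem A]{JM}}] \label{squares}
We have $2\chi(v,v)=\partial v\cdot\partial v$ for all $v\in G$.
\end{lem}

\begin{proof}
The number $\partial P_x\cdot\partial P_y$ counts the pairs formed by an end of $x$ and an end
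of $y$ at the same point. Pairs of distinct ends correspond to angles from $x$ to $y$ or from $y$
to $x$, according to their order. There are two pairs of equal ends if $x=y$, and none otherwise.
So $\partial P_x\cdot\partial P_y=\dim e_yAe_x+\dim e_xAe_y=\chi(P_x,P_y)+\chi(P_y,P_x)$, and the
claim follows by bilinearity.
\end{proof}

In particular, $G_0=\{v\in G:\chi(v,v)=0\}$ is the kernel of $\partial$. It is stable under $\tau$.

\begin{dfn}
Let $\psi_A(t)$ be the characteristic polynomial of $\tau$ on $G/G_0$. Let $\Sigma_A$ be the set
of non-zero fractions $d/c$, where $c,d\in\Z$ and $c>0$, such that $\tau^cY\cong Y[-d]$ for some
$Y\in\per A$ with $\chi(Y,Y)\neq0$.
\end{dfn}

Both $\psi_A$ and $\Sigma_A$ are derived invariants by their definition.

\begin{lem} \label{slopes}
We have $\Sigma_A=\{r_2/r,\ s_2/s\}\setminus\{0\}$.
\end{lem}

\begin{proof}
If $r_2>0$, then Lemma~\ref{rotation} gives a point $p\in R$ for which $M_p$ is projective. So
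$\chi(M_p,M_p)>0$ and $r_2/r\in\Sigma_A$. The same applies to $S$.

Conversely, let $\tau^cY\cong Y[-d]$ and $\chi(Y,Y)\neq0$. By Lemma~\ref{squares} we have
$\chi(Y,M_p)\neq0$ for some $p$, say on $R$. So the finite set of integers $j$ with
$\Hom(Y,M_p[j])\neq0$ is not empty. Applying $\tau^{cr}$ gives
$$\Hom(Y,M_p[j])\cong\Hom(Y[-dr],M_p[j-cr_2])\cong\Hom(Y,M_p[j+dr-cr_2]).$$
Hence this set is stable under translation by $dr-cr_2$, which forces $d/c=r_2/r$.
\end{proof}

\begin{lem}[cf. {\cite[Theorem C]{JM}}] \label{polynomial}
We have
$$\bigl(t^r-(-1)^{r_2}\bigr)\bigl(t^s-(-1)^{s_2}\bigr)=
\begin{cases}
\psi_A(t)&\text{if }\Sigma_A\neq\emptyset,\\
(t-1)\,\psi_A(t)&\text{if }\Sigma_A=\emptyset.
\end{cases}$$
\end{lem}

\begin{proof}
The left hand side is the characteristic polynomial of the signed permutation $\pi$ of $V$ with
$\pi(p)=(-1)^{\varepsilon_p}p^+$. Lemma~\ref{rotation} gives
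$\chi(\tau Y,M_{p^+})=(-1)^{\varepsilon_p}\chi(Y,M_p)$, that is, $\partial\tau=\pi\partial$.
So $\psi_A$ is the characteristic polynomial of $\pi$ on $\partial G$.

A vector is orthogonal to $\partial G$ if and only if it has opposite coordinates at the two
endpoints of each arc. The arcs form a connected graph on the active points, since the quiver
is connected. If $\Sigma_A\neq\emptyset$, then $r_2+s_2>0$, so there is an internal triangle.
It gives a closed walk of odd length in this graph, and hence $\partial G=V$.
If $\Sigma_A=\emptyset$, then there are no ears, so all arcs are bridging. In this case the
orthogonal complement of $\partial G$ is spanned by $\sum_{p\in R}p-\sum_{p\in S}p$, and $\pi$
fixes this vector.
\end{proof}

\begin{eg}
Both invariants are needed. The parameters $(r_1,r_2,s_1,s_2)=(0,2,3,0)$ and $(2,0,1,2)$ in type
$\tilde A_6$ give the same polynomial $(t^2-1)(t^3-1)$, while $\Sigma_A$ is $\{1\}$ and
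$\{2/3\}$, respectively. The parameters $(1,0,3,0)$ and $(2,0,2,0)$ in type $\tilde A_3$ both
give $\Sigma_A=\emptyset$, but different polynomials.
\end{eg}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem~\ref{ABCP} and Lemma~\ref{dictionary} we may assume that $A$ and $B$ come from
triangulations, with parameters $r_i,s_i$ and $\tilde r_i,\tilde s_i$. In each annulus we are free
to interchange the names $R$ and $S$. If the parameters agree, then $A$ and $B$ are derived
equivalent by Lemmas \ref{connected} and~\ref{flip}.

Conversely, let $A$ and $B$ be derived equivalent. Then $\Sigma_A=\Sigma_B$ and $\psi_A=\psi_B$.
So the polynomial $t^{r+s}\pm t^r\pm t^s\pm1$ of Lemma~\ref{polynomial} is the same for both
algebras. It determines the unordered pair $\{r,s\}$: these are the exponents of its two middle
terms, and if it has fewer than two middle terms, then $r=s$ is half its degree. We may therefore
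assume that $\tilde r_1+\tilde r_2=r$ and $\tilde s_1+\tilde s_2=s$. Since $n+1=r+s+r_2+s_2$,
and likewise for $B$, we have
$$m:=r_2-\tilde r_2=\tilde s_2-s_2.$$
If $m=0$, all parameters agree. Otherwise we may assume that $m>0$, by interchanging $A$ and $B$.
Lemma~\ref{slopes} gives
$$\{r_2/r,\ s_2/s\}\setminus\{0\}=\{\tilde r_2/r,\ \tilde s_2/s\}\setminus\{0\}.$$
As $r_2/r>\tilde r_2/r\geq0$, we must have $r_2/r=\tilde s_2/s$. The other two fractions are both
smaller than this one, so $\tilde r_2/r=s_2/s$. Subtracting the two equations gives $m/r=m/s$.
Hence $r=s$, and so $(r_1,r_2)=(\tilde s_1,\tilde s_2)$ and $(s_1,s_2)=(\tilde r_1,\tilde r_2)$.
\end{proof}


\end{document}
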